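\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\del}{\partial}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{Darboux Coverings and the B\"acklund\\
Transformations of the KP Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
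\noindent
We prove that every analytic B\"acklund transformation of the KP equation
into itself, of any order and with any change of the independent variables,
is composed of a point symmetry, Darboux transformations and their inverses.
Up to point symmetries these transformations are classified by two integers.
The algebraic relations among several generic solutions are classified by
configurations of subspaces. As a consequence we describe all the invariant
subvarieties of the Darboux--KP hierarchy that project onto the KP phase
space. Three examples illustrate the results.
\end{abstract}

\section{Introduction}

The Kadomtsev--Petviashvili equation
\begin{equation}\label{kp}
3u_{yy}-4u_{xt}+u_{xxxx}+6(u^2)_{xx}=0
\end{equation}
admits the Darboux transformation $u\mapsto u+\del_x^2\log\chi$, where $\chi$
is an eigenfunction of its Lax pair~\cite{Chen,Mat}. Magri, Pedroni and
Zubelli~\cite{MPZ} gave this fact a geometric form, which they called a
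\emph{Darboux covering}: a larger system, the Darboux--KP (DKP) hierarchy,
has two maps onto the KP hierarchy. Each invariant submanifold of DKP is thus
a correspondence between KP solutions. Casati, Falqui, Magri and
Pedroni~\cite{CFMP} studied one sequence $S_l$ of such submanifolds. They
proved that the intersections $S_l\cap S_{l+n}$ project onto the rational
reductions of Dickey and Krichever~\cite{Dic,Kri}. This raises the question
of which other correspondences exist.

Much is known about correspondences that are assumed to act on the linear
problem, as in the gauge approach of~\cite{BKP}. Differential substitutions
between parabolic operators factor into first order ones~\cite{TS}.
Commensurable planes of the Grassmannian are joined by a chain of Darboux
transformations and their inverses~\cite{HL}, and conversely (see
also~\cite[Appendix B]{BTT}). Without that assumption, the point and contact
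symmetries of~\eqref{kp} have been determined~\cite{DKLW,CK}, and regular
recursion operators have been excluded~\cite{ZK}. For equations in two
independent variables there are also obstructions to the existence of
B\"acklund transformations~\cite{Igo,Hu}. We know of no published
classification of the B\"acklund transformations of KP.

Here we give that classification for the single equation~\eqref{kp}, with no
hypothesis on the Lax pair or on the higher flows. Suppose that two general
solutions $u$ and $\tilde u$ are tied by analytic relations of any order. The
relations may contain the independent variables and may change them. We prove
that, after a point symmetry,
\begin{equation}\label{answer}
u=u_0+\del_x^2\log\Wr(\chi_1,\dots,\chi_m),\qquad
\tilde u=u_0+\del_x^2\log\Wr(\tilde\chi_1,\dots,\tilde\chi_n),
\end{equation}
where the $\chi_i$ and $\tilde\chi_i$ are linearly independent eigenfunctions
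of a third solution $u_0$. Moreover, no further relation can be imposed.

The proof uses only the linearized equation, whose formal solutions are built
from the products $\psi(p)\psi^*(q)$ of a wave function and its adjoint. A
B\"acklund transformation induces a linear map on series in $p$ and $q$. We
view these series as infinite matrices and show that the map preserves rank
one. As in the theorem of Marcus and Moyls~\cite{MM}, it then splits into a
$p$--part and a $q$--part, and the $p$--part yields the Darboux operator. The
reduction from several solutions to two follows the pattern of
Kolchin~\cite{Kol68}. The resulting independence statement is analogous to
those known for Painlev\'e transcendents~\cite{NP}.

Section~\ref{sec:dar} collects the facts we need on Darboux operators, and
Section~\ref{sec:lin} contains the rank argument. In Section~\ref{sec:sup} we
find all algebraic relations among generic solutions. The classification of
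B\"acklund transformations is Theorem~\ref{thm:main} in
Section~\ref{sec:bt}. We return to the DKP hierarchy in
Section~\ref{sec:dkp}, and Section~\ref{sec:ex} is devoted to examples.

\section{Darboux operators}\label{sec:dar}

We work in a universal differential field $\CU$ of characteristic
zero~\cite{Kol73}, with commuting derivations $\del=\del_x,\del_y,\del_t$,
also written $\del_1,\del_2,\del_3$. Every differential field of
characteristic zero embeds in such a field. Its field of constants $C$ is
algebraically closed, and compatible linear systems have full sets of
solutions in it. An element fixed by all differential isomorphisms over a
finitely generated differential subfield belongs to that subfield. Angle
brackets denote generated differential fields.

Elements of $\CU$ are \emph{$x$--independent} if they and all their
$x$--derivatives are algebraically independent. The terms $x$--algebraic and
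$x$--transcendence degree likewise refer to the derivation $\del$ alone. Fix
$x\in\CU$ with $\del x=1$ and put $\CU_0=(\ker\del)(x)$. This differential
field contains every element killed by a power of $\del$. It is
$x$--algebraic over $\QQ$, so elements that are $x$--independent over $\QQ$
remain so over $\CU_0$.

A \emph{Lax pair} of a solution $u$ of~\eqref{kp} is a pair
\[
B_2=\del^2+2u,\qquad B_3=\del^3+3u\del+w,\qquad [\del_y-B_2,\del_t-B_3]=0 .
\]
The last condition expresses $w_x$ and $w_y$ as differential polynomials in
$u$, and~\eqref{kp} is their compatibility condition. An
\emph{eigenfunction} is a solution of $\chi_y=B_2\chi$, $\chi_t=B_3\chi$.
Changing $w$ multiplies all eigenfunctions by a common factor, which is
killed by $\del_x$ and $\del_y$.

Every Lax pair has a \emph{dressing operator}
$K=1+\sum_{i\ge1}s_i\del^{-i}$, with
$K(\del_j-\del^j)K^{-1}=\del_j-B_j$ for $j=2,3$. We recall the argument. For
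$j=2$ the condition is
\begin{equation}\label{srec}
s_{1,x}=-u,\qquad 2s_{i+1,x}=s_{i,y}-s_{i,xx}-2us_i ,
\end{equation}
and it is solved by quadratures. Then
$K^{-1}(\del_t-B_3)K=\del_t-\del^3+e\del^{-k}+\dots$ with $k\ge0$. This
operator commutes with $\del_y-\del^2$, so $e_x=0$. Choose
$Z=1+f\del^{-k-1}+\dots$ commuting with $\del_y-\del^2$, with $f_x=0$ and
$3f_y=2e$. Replacing $K$ by $KZ$ removes the term $e\del^{-k}$, and the
iteration converges.

We call $u$ \emph{generic} if $u,u_y,u_{yy},\dots$ are $x$--independent. If
an element is $x$--algebraic over a field $E$, its $y$--derivative is
$x$--algebraic over $E$ and $\del_yE$, as one sees by differentiating a
minimal equation. By induction from~\eqref{srec}, the elements
$s_1,\dots,s_k$ and $u,\dots,\del_y^{k-1}u$ therefore have the same
$x$--algebraic closure $E_k$, and the chain $E_k$ stops as soon as
$E_{k+1}=E_k$. This gives the following criterion.

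\begin{prop}\label{prop:gen}
If $u$ is generic, the $s_i$ are $x$--independent. Otherwise they generate a
field of finite $x$--transcendence degree.
\end{prop}

A pseudodifferential operator is \emph{rational} if it is a quotient of
differential operators. Rational operators form a skew field $\CU(\del)$. A
\emph{Darboux operator} from $u$ to $\tilde u$ is a monic rational operator
$R=\del^k+r\del^{k-1}+\dots$ such that
\begin{equation}\label{dar}
R_y=\tilde B_2R-RB_2,\qquad R_t=\tilde B_3R-RB_3
\end{equation}
for some Lax pairs of $u$ and $\tilde u$. Equivalently, the two operators
$R(\del_j-B_j)R^{-1}$ are differential and $\tilde u=u-r_x$. In this form $w$
enters only through its $x$--derivatives, so the condition is a system of
differential equations for $u$ and $R$ alone. If $R$ exists, we call $u$ and
$\tilde u$ \emph{Darboux equivalent}.

If $R\ne0$ satisfies~\eqref{dar} and has leading coefficient $\rho$, then
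$\rho_x=\rho_y=0$. This follows from the terms of order $k+1$ in both
equations and of order $k$ in the first. Hence $\rho^{-1}R$ is a Darboux
operator whenever $R$ is rational.

\begin{prop}\label{prop:rig}
Let $u$ be generic.

\noindent{\rm(a)} A rational solution of $Y_y=[B_2,Y]$ is a function killed
by $\del_x$ and $\del_y$.

\noindent{\rm(b)} If $R$ is a Darboux operator from $u$ to $\tilde u$, then
$\tilde u$ is generic, $R$ is unique, and $R$ is a quotient of differential
operators with coefficients in $\QQ\langle u,\tilde u\rangle$.
\end{prop}

\begin{proof}
(a) The operator $Z=K^{-1}YK$ satisfies $Z_y=2Z_x\del+Z_{xx}$. So its leading
coefficient is killed by $\del$, and all its coefficients lie in $\CU_0$. If
$Z$ has order zero, subtract its leading coefficient from $Y$ and $Z$; this
preserves $YK=KZ$. Suppose that now $Z=c\del^k+\dots$ with $c\ne0$, $k\ne0$.
In the coefficient of $\del^{k-i-1}$ in $YK=KZ$ the term $s_{i+1}$ cancels.
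What remains expresses $kc\,s_{i,x}$ through $s_i$ and the $x$--derivatives
of $s_1,\dots,s_{i-1}$ and of the coefficients of $Y,Z$. As $Y$ is rational,
all the $s_i$ are then $x$--algebraic over finitely many elements. This
contradicts Proposition~\ref{prop:gen}. So the original $Y$ is a function
with $Y_x=0$, and $Y_y=[B_2,Y]=0$.

(b) If $R$ has order $k$, then $\tilde K=RK\del^{-k}$ is a dressing operator
of $\tilde u$. Its coefficients, with finitely many other elements, generate
those of $K$. Hence $\tilde u$ is generic. By (a), $R$ is the only monic
rational solution of the first equation~\eqref{dar}. So $R$, and with it its
monic coprime numerator and denominator, is fixed by every isomorphism over
$\QQ\langle u,\tilde u\rangle$.
\end{proof}

The next statement is a version of the classical Wronskian description of
Darboux transformations; compare~\cite{Mat,HL,TS}.

\begin{prop}\label{prop:wr}
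Let $u_1,\dots,u_n$ be generic and Darboux equivalent. There are a unique
solution $u_0$ and unique differential Darboux operators $A_i$ from $u_0$ to
$u_i$ with no common right factor. They are defined over
$\QQ\langle u_1,\dots,u_n\rangle$. The eigenfunctions of $u_0$ killed by
$A_i$ form a $C$--space $V_i$ of dimension $\operatorname{ord}A_i$, and
\begin{equation}\label{wr}
u_i=u_0+\del^2\log\Wr(V_i),\qquad \textstyle\bigcap_iV_i=0 .
\end{equation}
Conversely, all finite-dimensional spaces $V_i$ of eigenfunctions of a
generic solution with $\bigcap_iV_i=0$ arise in this way.
\end{prop}

\begin{proof}
Let $R_i$ be the Darboux operator from $u_1$ to $u_i$. Clearing denominators
on the right shows that $\sum_i\CU[\del]R_i=\CU[\del]R_0$ for a unique monic
$R_0$, which is found by the Euclidean algorithm. This module is stable under
$Y\mapsto\del_j(Y)+YB_j$, where $B_2,B_3$ is a Lax pair of $u_1$. So $R_0$ is
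a Darboux operator from $u_1$ to some $u_0$, and we put $A_i=R_iR_0^{-1}$.
For any other choice, $A_1^{-1}$ generates the same module, which gives
uniqueness.

By~\eqref{dar}, the equation $A_i\chi=0$ and the Lax pair of $u_0$ form a
compatible linear system of rank $\operatorname{ord}A_i$. Hence
$A_if=\Wr(V_i,f)/\Wr(V_i)$, and~\eqref{wr} follows.

Conversely, eigenfunctions independent over $C$ have a nonzero Wronskian.
Indeed, take a shortest relation among them over $\ker\del$, with one
coefficient equal to $1$. Applying $\del_j-B_j$ shows that all its
coefficients are constants. The monic operator $A$ with kernel $V$ divides
$\del_j(A)+AB_j$ on the right, because the latter kills $V$. So $A$ is a
Darboux operator. Finally, the greatest common right factor of several such
operators is again one, by the first paragraph, and its kernel is the
intersection of their kernels.
\end{proof}

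\section{The linearized KP equation}\label{sec:lin}

Let $\CA=\CU[\del_x,\del_y,\del_t]$ and $\CD=\CU[\del_x,\del_y]$, and let
$\CQ$ be the skew field of fractions of $\CD$. The linearization
of~\eqref{kp} at $u$ is the left module
\[
\Omega_u=\CA/\CA P_u,\qquad
P_u=3\del_y^2-4\del_x\del_t+\del_x^4+12\,\del_x^2\circ u .
\]
We write $\omega$ for its generator. A basis over $\CU$ is formed by the
\emph{parametric derivatives} $\del_x^a\del_t^b\del_y^c\,\omega$ with
$c\le1$.

Give $\del_j$ the weight $j$. The symbol $3k_y^2-4k_xk_t+k_x^4$ of $P_u$ is
irreducible, so the graded module of $\Omega_u$ is a domain containing
$\CU[k_x,k_y]$. Hence $\Omega_u$ has no $\CD$--torsion. It has rank one over
$\CD$, since $\del_x\del_t^{b+1}\omega\in\sum_{c\le b}\CD\del_t^c\omega$.
Thus every nonzero submodule meets $\CD\omega$ and has the same localization
$\CQ\otimes_\CD\Omega_u$, on which $\del_t$ acts by the Leibniz rule. We call
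two such modules \emph{linked} if they contain isomorphic nonzero
$\CA$--submodules. This is an equivalence relation, and linked modules have
isomorphic localizations.

We shall represent these modules by formal waves. Let $\CF$ be the space of
series $\sum_{k\le k_0}f_k$, where $f_k\in\CU(p,q)$ is homogeneous of degree
$k$. The nonzero term of highest degree is the \emph{leading term}, and
convergence refers to the degree. Let also $\CH_p=\CU((p^{-1}))$ and
$\CH_q=\CU((q^{-1}))$. We let $\del_j$ act on $\CF$, $\CH_p$ and $\CH_q$ as
\[
\nabla_j=\del_j+p^j-q^j,\qquad \nabla_j=\del_j+p^j,\qquad
\nabla_j=\del_j-q^j ,
\]
respectively; that is, we suppress the usual exponential factors. Each of
$\CH_p,\CH_q$ has dimension one over the skew field of pseudodifferential
operators.

A nonzero $D\in\CD$ multiplies leading terms in $\CF$ by its symbol at
$k_x=p-q$, $k_y=p^2-q^2$. So $D$ acts bijectively, and $\CF$ is a vector
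space over $\CQ$. Every homogeneous rational function of $p,q$ is a quotient
of two such symbols. Hence $\CQ f$ is dense in $\CF$ for every $f\ne0$. A
direct expansion gives
\begin{equation}\label{transport}
P_u=-12\,pq(p-q)\,\del_x+(\text{terms of degree at most $2$ in }p,q)
\quad\text{on }\CF,
\end{equation}
where the derivations on the right act on the coefficients.

The wave function $\alpha=K1\in\CH_p$ and its adjoint
$\beta=(K^*)^{-1}1\in\CH_q$ satisfy $\nabla_j\alpha=B_j\alpha$ and
$\nabla_j\beta=-B_j^*\beta$. It is well known, and follows by substitution,
that the squared eigenfunction $\delta=\nabla_1(\alpha\beta)$ solves
$P_u\delta=0$. So $\omega\mapsto\delta$ embeds $\CQ\otimes\Omega_u$ in $\CF$.

\begin{theorem}\label{thm:lin}
If $u$ and $\tilde u$ are generic and $\Omega_u$, $\Omega_{\tilde u}$ are
linked, then $u$ and $\tilde u$ are Darboux equivalent.
\end{theorem}

\begin{proof}
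\emph{Step 1: the map $\Theta$.}
The link gives a $\CQ$--linear bijection
$\Theta:\CQ\delta\to\CQ\tilde\delta$ that commutes with $\nabla_3$. There are
nonzero $D,\tilde D\in\CD$ such that
\[
\Theta X=\tilde X,\qquad X=D\delta,\quad \tilde X=\tilde D\tilde\delta .
\]
The map $\Theta$ multiplies all leading terms by one homogeneous function
$\gamma(p,q)$, the ratio of the leading terms of $\tilde X$ and $X$. It
therefore extends by continuity to a $\CU$--linear bijection of $\CF$ that
commutes with the three $\nabla_j$.

\step{Step 2: $\Theta$ is defined over $\CU_0$.}
Let $P_0$ be the linearization at the zero solution. Since $P_01=0$, we have
$P_0\Theta1=0$. By~\eqref{transport} and induction, each term of $\Theta1$ is
killed by a power of $\del_x$. So it is a polynomial in $x$ over
$(\ker\del)(p,q)$. Thus $\Theta1$ lies in the space $\CF_0$ of series with
terms in $\CU_0(p,q)$. Quotients of operators in $\CU_0[\del_x,\del_y]$
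preserve $\CF_0$, and applied to $1$ they give a dense subset of it. Hence
$\Theta\CF_0\subset\CF_0$.

\step{Step 3: $\Theta$ preserves a bound on the rank.}
The \emph{rank} of an element of $\CT_d=(pq)^d\,\CU[[p^{-1},q^{-1}]]$ is the
rank of its matrix of coefficients. The elements of finite rank, for all $d$,
make up $\CT=\CH_p\otimes\CH_q\subset\CF$. The spaces $W=\CU[\del]\alpha$ and
$W^*=\CU[\del]\beta$ are stable under the $\nabla_j$. So $X\in W\otimes W^*$,
and likewise $\tilde X\in\tilde W\otimes\tilde W^*$. Exchanging $u$ and
$\tilde u$ if necessary, we assume that $\rk\tilde X\le r=\rk X$.

The spaces $W$ and $W^*$ are orthogonal for the residue pairing
\cite[Theorem 1.1]{HL}. Hence they have bases of the form
\[
\alpha_a=p^a+\sum_{i\ge0}M_{ai}\,p^{-i-1},\qquad
\beta_b=q^b-\sum_{i\ge0}M_{ib}\,q^{-i-1}\qquad(a,b\ge0).
\]
Here $M_{0i}=s_{i+1}$, and $\nabla_1\alpha_a=\alpha_{a+1}+M_{a0}\alpha_0$
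gives
\[
\del M_{ai}=M_{a+1,i}-M_{a,i+1}+M_{a0}M_{0i}.
\]
So the $\del^as_{i+1}$ with $a+i\le k$ are polynomials in the equally many
$M_{ai}$ with $a+i\le k$. By Proposition~\ref{prop:gen}, the $M_{ai}$ are
therefore algebraically independent over $\CU_0$.

Write $X=\sum_{a,b<e}c_{ab}\alpha_a\beta_b$, where the matrix $c$ has rank
$r$. We may increase $e$ by adding zeros to $c$. Take $e$ so large that the
transcendence degree of the $c_{ab}$ over $\CU_0(M_{ai}:a,i<e)$ has reached
its minimum. Then the $M_{ai}$ with $\max(a,i)\ge e$ are algebraically
independent over the field generated by $\CU_0$, the $c_{ab}$ and the other
$M_{ai}$. In particular, for $a,b<e$, the components of $\alpha_a$ and
$\beta_b$ in
\[
\CP=p^{-e-1}\CU[[p^{-1}]],\qquad \CP'=q^{-e-1}\CU[[q^{-1}]]
\]
have distinct indeterminates over that field as their coefficients.

Fix $d\ge e$ with $\tilde X\in\CT_d$, and let $\mathcal Z$ be the set of
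$Y\in\CT_d$ such that $\Theta Y\in\CT_d$ and $\rk\Theta Y\le r$. By Step 2,
each term of $\Theta Y$ is a linear combination of finitely many coefficients
of $Y$, with multipliers in $\CU_0(p,q)$. Expand the multipliers in a basis
over $\CU_0$ that contains the monomials; this basis stays independent over
$\CU$. We see that $\mathcal Z$ is defined by homogeneous polynomial
equations over $\CU_0$ in the coefficients of $Y$.

These equations hold at $X$, and hence identically in the indeterminates just
found. So
\[
\sum c_{ab}(\alpha_a+\zeta f_a)(\beta_b+\zeta g_b)\in\mathcal Z
\qquad\text{for all }f_a\in\CP,\ g_b\in\CP',\ \zeta\in\CU .
\]
The top power of $\zeta$ in each equation gives
$\sum c_{ab}f_ag_b\in\mathcal Z$. In other words,
\begin{equation}\label{rankr}
Y\in\CP\otimes\CP',\quad\rk Y\le r\qquad\Longrightarrow\qquad
\Theta Y\in\CT_d,\quad\rk\Theta Y\le r .
\end{equation}

\step{Step 4: $\Theta$ preserves rank one.}
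Applying~\eqref{rankr} to a monomial shows that $\gamma$ is a Laurent
polynomial. Let $p^aq^b$ be one of its monomials. Take any nonzero $Z\in\CT$
and a maximal nonzero minor of $Z$, and border this minor with the row of
$p^{a-i}$ and the column of $q^{b-i}$. The series $\Theta(pq)^{-i}$ has
degree $a+b-2i$. For large $i$, its only nonzero entry in the bordered
submatrix is therefore the new corner. Hence
$\rk\big(Z+\Theta(pq)^{-i}\big)>\rk Z$.

Suppose that some $Y\in\CP\otimes\CP'$ of rank one had $\rk\Theta Y\ge2$.
Adding $r-1$ suitable monomials $(pq)^{-i}$ to $Y$ would then
contradict~\eqref{rankr}. So, for nonzero $f\in\CP$ and $g\in\CP'$, the
series $\Theta(fg)$ is the product of a series in $p$ and a series in $q$.

\step{Step 5: $\Theta$ splits.}
The leading term of such a product is a monomial, so $\gamma$ is a multiple
of $p^aq^b$. Thus the $p$--factor of $\Theta(fg)$ has degree $\deg f+a$. Fix
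$g$ and take $f,f'$ of different degrees. The $p$--factors of $\Theta(fg)$
and $\Theta(f'g)$ are not proportional, while their sum has rank one. So
their $q$--factors are proportional. It follows that, up to a scalar, the
$q$--factor depends only on $g$. Similarly the $p$--factor depends only on
$f$. Let $Gf$ be the $p$--factor with the same leading coefficient as $f$.
Comparing leading coefficients we obtain
\begin{equation}\label{split}
\Theta(fg)=Gf\cdot G'g\qquad(f\in\CP,\ g\in\CP'),
\end{equation}
and $G,G'$ are linear because $\Theta$ is.

\step{Step 6: the factors commute with the derivations.}
For $f\in p^{-j}\CP$ and $g\in q^{-j}\CP'$, equation~\eqref{split} gives
$[\nabla_j,G]f\cdot G'g+Gf\cdot[\nabla_j,G']g=0$. So there are
$\theta_j\in\CU$ such that, on these subspaces,
\[
G\nabla_j=(\nabla_j-\theta_j)G,\qquad G'\nabla_j=(\nabla_j+\theta_j)G' .
\]
Put $f_0=p^{-e-4}$, $g_0=q^{-e-4}$ and
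$v=Gf_0=p^k(1+v_1p^{-1}+v_2p^{-2}+\dots)$. From
$\nabla_jf_0=\nabla_1^jf_0$ we get
$(\nabla_j-\theta_j)v=(\nabla_1-\theta_1)^jv$. For $j=2$ the coefficient of
$p^{k+1}$ gives $\theta_1=0$. The two equations then become
\[
v_y-\theta_2v=2pv_x+v_{xx},\qquad
v_t-\theta_3v=3p^2v_x+3pv_{xx}+v_{xxx}.
\]
They give in turn $v_{1,x}=0$, $\theta_2=0$, $2v_{2,x}=v_{1,y}$ and
$\theta_3=-3v_{2,x}$. In particular $\theta_{3,x}=0$.

Define $\Gamma$ on $\CH_p$ and $\Gamma'$ on $\CH_q$ by $\Gamma(Zf_0)=ZGf_0$
and $\Gamma'(Zg_0)=ZG'g_0$, for all pseudodifferential operators $Z$. Since
$\theta_1=\theta_2=\theta_{3,x}=0$, both maps commute with $\nabla_1$ and
$\nabla_2$, and $\nabla_3\Gamma=\Gamma\nabla_3+\theta_3\Gamma$.

We claim that $\Delta=\Theta-\Gamma\otimes\Gamma'$ vanishes on $\CT$. This
map is $\CD$--linear and kills $f_0g_0$. Also $\deg\Delta Y-\deg Y$ is
bounded above, as one sees by writing $Y$ as a sum of products whose
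$p$--factors have distinct degrees. If $\Delta\ne0$, choose $Y$ for which
this difference is largest. Choose nonzero $D_1,D_2\in\CD$ such that $D_1Y$
and $D_2(f_0g_0)$ have the same leading term. Then $Y'=D_1Y-D_2(f_0g_0)$ has
lower degree than $D_1Y$, while $\Delta Y'=D_1\Delta Y$. This contradicts the
choice of $Y$.

\step{Step 7: the Darboux operator.}
We now have $\tilde X=(\Gamma\otimes\Gamma')X$, with $\Gamma$ and $\Gamma'$
injective. So $\Gamma$ maps the span of the $p$--factors of $X$, a nonzero
subspace of $W$, into $\tilde W$. That is,
$A_2\Gamma\alpha=A_1\tilde\alpha$ for some nonzero $A_1,A_2\in\CU[\del]$.
The series $\Gamma\alpha$ has leading coefficient $1$ and satisfies
\[
\nabla_2\Gamma\alpha=B_2\Gamma\alpha,\qquad
\nabla_3\Gamma\alpha=(B_3+\theta_3)\Gamma\alpha .
\]
Therefore $R=A_1^{-1}A_2$ is monic and satisfies~\eqref{dar} with
$B_3+\theta_3$ in place of $B_3$. The operators $\del_y-B_2$ and
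$\del_t-B_3-\theta_3$ commute, being conjugate to commuting ones. So they
form a Lax pair of $u$, and $R$ is a Darboux operator.
\end{proof}

\section{Superposition formulas}\label{sec:sup}

We next show that inequivalent solutions and their eigenfunctions are as
independent as they can be. To treat algebraic and analytic relations
together, let $d:\CU\to\CC$ be any derivation into an $\CA$--module that
commutes with the $\del_j$ and vanishes on $C$. Call a solution $u$
\emph{$d$--generic} if no nonzero element of $\CD$ kills $du$. Then $u$ is
generic and $\CA\,du\cong\Omega_u$.

The basic example is the K\"ahler differential of $\CU$ over $C$~\cite{Joh}.
For it, elements are algebraically independent over $C$ exactly when their
differentials are linearly independent. So $d$--generic means generic in this
case, and a generic solution satisfies no algebraic differential equation
over $C$ other than the consequences of~\eqref{kp}.

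\begin{prop}\label{prop:free}
Let $u_1,\dots,u_n$ be $d$--generic and pairwise Darboux inequivalent. For
each $u_i$ fix a Lax pair and finitely many eigenfunctions, linearly
independent over $C$. Then the sum $\sum_i\CA\,du_i$ is direct. Modulo this
sum, the differentials of all the chosen eigenfunctions are linearly
independent over $\CU[\del]$.
\end{prop}

\begin{proof}
If the sum is not direct, take a minimal set $I$ for which
$\bigoplus_{i\in I}\Omega_{u_i}\to\CC$ has a nonzero kernel. Then $|I|\ge2$,
and by minimality the kernel projects injectively into each summand. The
summands are thus linked, contrary to Theorem~\ref{thm:lin}.

Now tensor with $\CU(\del)$ over $\CU[\del]$. The sum becomes a space $\CC_0$
with basis $\del_y^b\,du_i$. It contains the differentials of the
coefficients $w$ of the Lax pairs. Hence $\del_jd\chi\equiv B_jd\chi$ modulo
$\CC_0$ for each eigenfunction $\chi$. Suppose that there is a relation, and
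write a shortest one as $d\chi_1\equiv\sum_{s\ge2}R_s\,d\chi_s$, with nonzero
rational $R_s$. Applying $\del_y$ and $\del_t$ shows that each $R_s$
satisfies~\eqref{dar} for the Lax pairs of $\chi_s$ and $\chi_1$. So all the
$\chi_s$ belong to the same $u_i$. By Proposition~\ref{prop:rig}(a) and the
second equation~\eqref{dar}, the $R_s$ are constants.

Then $\chi=\chi_1-\sum R_s\chi_s$ is a nonzero eigenfunction with
$d\chi\in\CC_0$. Let $T\,du_i$, with $T\in\CU(\del)[\del_y]$, be the
component of $d\chi$ along $u_i$. Applying $d$ to $\chi_y=B_2\chi$ gives
$(\del_y-B_2)T=2\chi$. This is impossible, since the left side is zero or has
positive degree in $\del_y$.
\end{proof}

Let $u_1,\dots,u_n$ be any generic solutions. Darboux equivalence divides the
indices into classes $I$. Proposition~\ref{prop:wr} attaches to each class a
solution $u_I$ and a finite-dimensional $C$--space $V_I=\sum_{i\in I}V_i$,
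with subspaces $V_i$ whose intersection is zero. We call the partition,
together with these configurations of subspaces, the \emph{diagram} of
$(u_1,\dots,u_n)$. Every diagram occurs, because $\CU$ contains arbitrarily
many independent generic solutions, each with infinitely many independent
eigenfunctions.

\begin{theorem}\label{thm:diag}
Two $n$--tuples of generic solutions satisfy the same algebraic differential
equations over $C$ if and only if their diagrams are isomorphic.
\end{theorem}

\begin{proof}
Choose a basis of each $V_I$. By~\eqref{wr} and the Lax pairs, each
derivative of $u_i$ is a rational function of the parametric derivatives of
$u_I$ and the $x$--derivatives of the basis. The undifferentiated $w$ drops
out, since~\eqref{wr} is homogeneous of degree zero in the basis. The
rational function depends only on the position of $V_i$ relative to the
basis. Its arguments, for all $I$ together, are algebraically independent by
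Proposition~\ref{prop:free}. So the diagram determines the equations.

Conversely, equal sets of equations give an isomorphism between the two
fields $C\langle u_1,\dots,u_n\rangle$. By Propositions~\ref{prop:rig}(b)
and~\ref{prop:wr} it matches the classes and the operators $A_i$. The
inclusions $V_i\otimes_C\CU\subset V_I\otimes_C\CU$ are dual to the maps
\[
\CU[\del]\Big/\bigcap_{k\in I}\CU[\del]A_k\longrightarrow
\CU[\del]/\CU[\del]A_i ,
\]
which are defined over these fields. So the two diagrams become isomorphic
over an extension of $C$. By the Nullstellensatz they are isomorphic over
$C$.
\end{proof}

\section{B\"acklund transformations}\label{sec:bt}

Let $\CB$ be a germ of complex manifold with countably many coordinates. Let
$F$ be its field of meromorphic functions, each depending on finitely many
coordinates. We assume that $\CB$ carries three independent commuting vector
fields, whose $F$--linear combinations are the \emph{total derivatives}. An
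infinitely prolonged analytic system in three independent variables has this
form near a regular point.

A \emph{chart} is a triple $x,y,t\in F$ with nonzero total Jacobian. It
determines a dual commuting frame $\del_x,\del_y,\del_t$ of total
derivatives. In this section $\CA$, $\CD$ and $\Omega_u$ have coefficients in
$F$, and we extend them to a universal field when needed. The ring $\CA$ does
not depend on the chart. It acts by Lie derivatives on the space $\CC$ of
\emph{contact forms}, the $1$--forms that vanish on total derivatives. In a
chart, the map $d_Vf=df-f_xdx-f_ydy-f_tdt$ takes values in $\CC$ and commutes
with the $\del_j$.

A \emph{projection} $(x,y,t,u)$ consists of a chart and a solution $u\in F$
of~\eqref{kp} such that $x,y,t$ and the parametric derivatives of $u$ are
functionally independent. In other words, it is generically a submersion of
$\CB$ onto the prolonged KP equation. Equivalently,
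$\CA\,d_Vu\cong\Omega_u$. Several projections, each with its own chart, are
\emph{dependent} if the sum of these submodules of $\CC$ is not direct. A
\emph{B\"acklund transformation} is a dependent pair of projections.

This requirement is weak. Contact forms have codimension three among all
$1$--forms. So two projections are dependent as soon as the two jets
$(x,y,t,u,\dots)$ and $(\tilde x,\tilde y,\tilde t,\tilde u,\dots)$ satisfy
four independent relations. That is one more than is needed to identify the
independent variables. In particular the definition includes every pair of
finite-dimensional coverings in the sense of~\cite{KV}.

There are two known sources of examples. The first consists of the point
symmetries~\cite{DKLW,CK}. If two charts satisfy
\begin{equation}\label{chart}
\tilde y_x=\tilde t_x=\tilde t_y=0,\qquad
\tilde x_x=\lambda,\quad \tilde y_y=\epsilon\lambda^2,\quad
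\tilde t_t=\lambda^3,\qquad 3\lambda\tilde x_y=2\epsilon\tilde y_t ,
\end{equation}
with $\epsilon=\pm1$, then the function $\hat u$ defined by
\begin{equation}\label{point}
u=\lambda^2\hat u+\frac{\tilde x_t}{3\lambda}-\frac{\tilde x_y^2}{4\lambda^2}
\end{equation}
solves~\eqref{kp} in the chart $(\tilde x,\tilde y,\tilde t)$, by the chain
rule. Apart from $u$ and $\hat u$, all functions in these formulas are killed
by a power of $\del_x$, and so are their images under $d_V$. The contact
forms $\omega$ of $u$ and $\hat\omega$ of $\hat u$ therefore satisfy
$D\omega=D\lambda^2\hat\omega$ for some nonzero $D\in F[\del_x]$. The two
charts have the same ring $\CD$. Hence $(\tilde x,\tilde y,\tilde t,\hat u)$
is a projection, and its module is linked to $\Omega_u$.

The second source is the system $\CB_{m,n}$ behind~\eqref{answer}. Its
unknowns are a solution $u_0$ and two differential Darboux operators
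$A,\tilde A$ from $u_0$, of orders $m,n$. Equations~\eqref{dar} give the
$y$-- and $t$--derivatives of $A$ and $\tilde A$. So the coordinates on
$\CB_{m,n}$ are $x,y,t$, the parametric derivatives of $u_0$, and the
$x$--derivatives of the $m+n$ coefficients of $A$ and $\tilde A$. The targets
$u,\tilde u$ of the two operators are its two maps to the KP equation.

We now show that there is nothing else. Consider two projections whose
modules $\CA/\CA P$ and $\CA/\CA\tilde P$ are linked. Let $\CA\nu$ be a
nonzero module that embeds in both. Filter $\CA$ by giving any positive
weights to $\del_x,\del_y,\del_t$. The characteristic variety of a finitely
generated module does not depend on the choice of a good filtration, and can
only shrink in a submodule~\cite[Appendix D]{HTT}. So that of $\CA\nu$ lies
in the common zeros of the symbols of $P$ and $\tilde P$. It has dimension at
least two, because the free module $\CD\nu$ has quadratic growth. Hence
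\emph{the two symbols have a common factor}. We use this three times.

With weights $(1,1,1)$ the symbols are $k_x^4$ and $\tilde k_x^4$, so
$\tilde\del_x$ is proportional to $\del_x$. With weights $(1,3,3)$ they are
then $3k_y^2$ and $3\tilde k_y^2$, so $\tilde\del_y$ is a combination of
$\del_x$ and $\del_y$. Thus $\tilde y_x=\tilde t_x=\tilde t_y=0$. With
weights $(1,2,3)$ both symbols are irreducible, and hence proportional. This
means $\tilde y_y^2=\tilde x_x\tilde t_t=\tilde x_x^4$. We have obtained all
of~\eqref{chart} except the last equation.

To get the last equation, write $\tilde y=\epsilon\lambda^2y+\eta$. Both
$\lambda$ and $\eta$ are killed by $\del_x$ and $\del_y$. The chart
$(\hat x,\tilde y,\tilde t)$ with
\[
\hat x=\lambda x+\tfrac23\lambda_ty^2+\frac{2\epsilon\eta_t}{3\lambda}\,y
\]
satisfies~\eqref{chart}, and $\xi=\tilde x-\hat x$ has $\xi_x=0$. It suffices
to prove that $\xi_y=0$. After this point symmetry we may assume that
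$(\tilde x,\tilde y,\tilde t)=(x+\xi,y,t)$. Then
$\tilde P=P_0-6\xi_y\del_x\del_y$ up to terms of weight at most two. The link
embeds $\CA/\CA\tilde P$ in $\CQ\otimes\Omega_u\subset\CF$, so $\tilde Pf=0$
for some nonzero $f\in\CF$. By~\eqref{transport}, the leading term $f_0$ of
$f$ satisfies
\[
\frac{\del_xf_0}{f_0}=-\xi_y\,\frac{p^2-q^2}{2pq}.
\]
The left side has no pole at $q=0$, since $f_0$ is a power of $q$ times a
function that is regular and nonzero there. Hence $\xi_y=0$.

The charts are therefore related by~\eqref{chart}. The solutions $\hat u$ and
$\tilde u$ live in the same chart, from which we now drop the tildes, and
they have linked modules. By Theorem~\ref{thm:lin} they are Darboux
equivalent. Proposition~\ref{prop:wr} then provides $u_0$, $A$ and $\tilde A$
with coefficients in $\QQ\langle\hat u,\tilde u\rangle\subset F$, that is, a
map $\CB\to\CB_{m,n}$.

It remains to exclude further relations. Let $d$ be the K\"ahler differential
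of $\CU$ over $C$, taken modulo the linear relations that hold among the
$d_Vf$, $f\in F$. Its target receives a natural map from $\CU\otimes_F\CC$.
In characteristic zero, K\"ahler differentials over $\mathbb C$ inject under
field extensions, and the differential of a constant is killed by $\del$. So
the kernel of this map consists of $\CU[\del]$--torsion, and $\hat u$ is
$d$--generic.

Then $u_0$ is also $d$--generic. Otherwise $\CA\,du_0$ would have finite rank
over $\CU[\del]$. The rank would stay finite after adding the differentials
of the coefficients of $A$, and the resulting module contains
$\CA\,d\hat u$, which has infinite rank.

Apply Proposition~\ref{prop:free} to the $m+n$ eigenfunctions
in~\eqref{answer}. Their differentials are independent over $\CU[\del]$
modulo $\CA\,du_0$. Since $A\chi_i=\tilde A\tilde\chi_i=0$, they are torsion
modulo the differentials of the $m+n$ coefficients of $A$ and $\tilde A$. So
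the latter are also independent over $\CU[\del]$ modulo $\CA\,du_0$. Hence
the coordinates of $\CB_{m,n}$ are functionally independent on $\CB$.

The same count, with the K\"ahler differential, shows that the coordinates of
$\CB_{m,n}$ take algebraically independent values on a suitable solution. So
the equations of $\CB_{m,n}$ are compatible for all $m,n$. Its solutions
$u,\tilde u$ are generic by Proposition~\ref{prop:rig}(b). They are dependent
because $\tilde K=\tilde AA^{-1}K\del^{m-n}$ has finite $x$--transcendence
degree over $K$. We have reached our main result.

\begin{theorem}\label{thm:main}
Each $\CB_{m,n}$ is a B\"acklund transformation of the KP equation.
Conversely, let $(x,y,t,u)$ and $(\tilde x,\tilde y,\tilde t,\tilde u)$ form
a B\"acklund transformation on $\CB$.

\noindent{\rm(a)} The two charts are related by~\eqref{chart}, so
that~\eqref{point} defines a point transform $\hat u$ of $u$.

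\noindent{\rm(b)} There are a unique solution $u_0$ and unique differential
Darboux operators $A$, $\tilde A$ from $u_0$ to $\hat u$, $\tilde u$ with no
common right factor. The solution $u_0$ and the coefficients of $A,\tilde A$
are rational functions of $\hat u$, $\tilde u$ and their derivatives.

\noindent{\rm(c)} If $m,n$ are the orders of $A,\tilde A$, the resulting map
$\CB\to\CB_{m,n}$ is generically a submersion.
\end{theorem}

Three comments complete the picture.

\noindent 1) Any finite dependent family of projections contains two that are
related as in the theorem. Indeed, a minimal dependent subfamily has linked
modules, as in the proof of Proposition~\ref{prop:free}, and only the link
was used above.

\noindent 2) The parameters of the point symmetry are killed by $\del_x$ and
$\del_y$. On each solution of $\CB$ they are functions of $t$, but they may
vary from one solution to another.

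\noindent 3) The theorem concerns analytic transformations of the whole
equation. It makes no claim about merely smooth ones, or about those defined
only on a special class of solutions, such as the solutions of KdV.

\section{Darboux--KP equations}\label{sec:dkp}

We recall the setting of~\cite{MPZ,CFMP}. The KP hierarchy is the system
$\del_{t_j}h=\del_xH^{(j)}$ on the space $M$ of series
$h=z+\sum_{i\ge1}h_iz^{-i}$. The current $H^{(j)}=z^j+O(z^{-1})$ is a linear
combination of the iterates $h^{(k)}=(\del+h)^k1$, $k\ge0$. The DKP hierarchy
lives on the space $N$ of pairs $(h,a)$ with $a=z+\sum_{i\ge0}a_iz^{-i}$. It
adds the equations
\[
\del_{t_j}a=a(\tilde H^{(j)}-H^{(j)}),
\]
where the tilde refers to $\tilde h=h+a_x/a$. Its two maps onto $M$ are
$\mu(h,a)=h$ and $\sigma(h,a)=\tilde h$.

The Lax map $\phi$ sends $h^{(k)}$ to $\del^k$, for $k\in\mathbb Z$.
Equivalently, $\phi(f)\psi=f\psi$, where $\del_{t_j}\psi=H^{(j)}\psi$. One
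has $\CL=\phi(z)$, $B_j=\phi(H^{(j)})=(\CL^j)_+$ and
$\del_{t_j}\CL=[B_j,\CL]$. The function $u=-h_1$ solves~\eqref{kp} with
$y=t_2$, $t=t_3$. Since $a\psi$ is a wave function of $\tilde h$, the
equations for $a$ read
\begin{equation}\label{dkp}
\del_{t_j}\phi(a)=\tilde B_j\phi(a)-\phi(a)B_j,\qquad
\tilde\CL=\phi(a)\,\CL\,\phi(a)^{-1}.
\end{equation}

Let $g(z)$ be a monic Laurent series in $z^{-1}$ of degree $n-m-1$, with
constant coefficients. Then $\phi(ga)=\phi(a)g(\CL)$ also
satisfies~\eqref{dkp}. Define $S^g_{m,n}\subset N$ by the condition
\begin{equation}\label{smn}
\phi(ga)=\tilde AA^{-1},
\end{equation}
with $A,\tilde A$ monic differential operators of orders $m,n$. It is
parametrized by $h$, $A$ and $\tilde A$. It is invariant by the argument of
Dickey and Krichever: with $\CL_0=A^{-1}\CL A$, the flows~\eqref{dkp} are
induced by
\[
\del_{t_j}A=B_jA-A(\CL_0^j)_+,\qquad
\del_{t_j}\tilde A=\tilde B_j\tilde A-\tilde A(\CL_0^j)_+ ,
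\]
whose right sides have orders less than $m$ and $n$. The submanifold $S_l$
of~\cite{CFMP} is the case $m=0$, $n=l+1$, $g=z^l$.

\begin{theorem}\label{thm:dkp}
Let $(h,a)$ solve the DKP hierarchy in a differential field $E$ of
characteristic zero, and let the $h_i$ be $x$--independent. Then one of the
following holds.

\noindent{\rm(i)} The pair $(h,a)$ is a generic point of some $S^g_{m,n}$,
where the coefficients of $g$ are constants of $E$. That is, it
satisfies~\eqref{smn}, and the $h_i$ and the coefficients of $A,\tilde A$ are
jointly $x$--independent.

\noindent{\rm(ii)} Every differential polynomial relation with constant
coefficients between $h$ and $a$ follows from those satisfied by $\tilde h$
alone.
\end{theorem}

\begin{proof}
Embed $E$, with its first three derivations, in $\CU$, and let $d$ be the
K\"ahler differential. The second flow reads $h_{i,y}=2h_{i+1,x}+\dots$,
where the dots involve only $h_1,\dots,h_i$. So $h_1,\dots,h_k$ have the same
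$x$--algebraic closure as $u,\dots,\del_y^{k-1}u$ and as $s_1,\dots,s_k$. In
particular $u$ is generic.

Suppose that $\tilde u=-\tilde h_1$ is not Darboux equivalent to $u$. Then
$\CA\,du\cap\CA\,d\tilde u=0$. This follows from Proposition~\ref{prop:free}
if $\tilde u$ is generic, and otherwise from the fact that $\CA\,d\tilde u$
is a torsion $\CD$--module. So the $h_i$ are $x$--independent over the
differential field generated by $\tilde h$ and the constants. Write
$a=z\exp\sum_{i\ge1}b_iz^{-i}$. Then $b_{i,x}=\tilde h_i-h_i$, so the $b_i$
are $x$--independent over the same field. As the $\tilde h_i$ and $b_i$ are
coordinates on $N$, this is (ii).

Suppose instead that $R$ is a Darboux operator from $u$ to $\tilde u$. It is
defined over $E$ by Proposition~\ref{prop:rig}(b). By the zero curvature
equations, the rational operator $\del_{t_j}R-\tilde B_jR+RB_j$ satisfies the
first equation~\eqref{dar}. By Proposition~\ref{prop:rig}(a) it equals
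$\lambda_jR$, with $\lambda_{j,x}=0$. Expand
$\phi(a)^{-1}R=\sum_ig_i\CL^i$. Then~\eqref{dkp} gives
\[
\sum_i(\del_{t_j}g_i-\lambda_jg_i)\CL^i=\sum_i[B_j,g_i]\CL^i .
\]
If $i$ were the largest index with $g_{i,x}\ne0$, the right side would have
order $i+j-1$, while the order of the left side is bounded in $j$. So both
sides vanish. The leading $g_i$ is $1$, whence $\lambda_j=0$ and all the
$g_i$ are constants. Thus $R=\phi(ga)$, and Proposition~\ref{prop:wr}
gives~\eqref{smn}.

By the count made in Section~\ref{sec:bt}, the coefficients of $A$, of
$\tilde A$ and of a dressing operator $K_0$ of $u_0$ are jointly
$x$--independent. The change from $K_0$ to $K=AK_0\del^{-m}$ is triangular.
So the same holds with $K$, and hence with $h$, in place of $K_0$.
\end{proof}

The theorem applies to the generic point of any irreducible invariant
subvariety of $N$ whose projection under $\mu$ is dense in $M$. The constants
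of $E$ are then its rational first integrals. Over the field of these
integrals, the subvariety is either the closure of some $S^g_{m,n}$ or the
preimage under $\sigma$ of an invariant subvariety of $M$.

\section{Some Examples}\label{sec:ex}

\subsection{The elementary transformation}

On $\CB_{0,1}$ we have $A=1$ and $\tilde A=\del-\eta$, with
$\eta=\chi_x/\chi$. The difference $v=\tilde u-u$ equals $\eta_x$, and
$\eta_y=(\eta_x+\eta^2+2u)_x$. Differentiating in $x$ and solving for $\eta$
gives
\[
\eta=\frac{v_y-v_{xx}-2v^2-2u_{xx}}{2v_x}.
\]
This is the rational expression promised by Theorem~\ref{thm:main}(b), and
$\eta_x=v$ becomes a relation between the jets of $u$ and $\tilde u$. The
corresponding transformation of KdV depends on a spectral parameter. For KP,
Theorem~\ref{thm:main} leaves only the integers $m,n$, so every continuous
parameter in the relation between two general solutions comes from a point
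symmetry.

\subsection{Four solutions}

For at most three solutions there are finitely many diagrams of each
dimension, by Gabriel's theorem~\cite{Gab}. For four solutions, the diagram
formed by $0$, two lines and the plane they span gives Bianchi's
permutability formula. Continuous invariants first appear with four lines in
a plane:
\[
u_i=u_0+\del^2\log(\chi_1+c_i\chi_2),\qquad i=1,\dots,4,
\]
with distinct constants $c_i$. By Proposition~\ref{prop:wr}, the functions
$\eta_i=\del\log(\chi_1+c_i\chi_2)$ are rational in the $u_i$ and their
derivatives. They are the images of the $c_i$ under one M\"obius map, so
their cross-ratio is that of the $c_i$. By Theorem~\ref{thm:diag}, this
constant determines all the relations among the four solutions.

\subsection{Rational reductions}

The method of~\cite{CFMP} obtains reductions of KP by intersecting two
invariant submanifolds of DKP. We can now apply it to all those in case (i)
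of Theorem~\ref{thm:dkp}. On $S^g_{m,n}\cap S^{g'}_{m',n'}$ with $g\ne g'$,
the series $f=g'/g$ satisfies
\[
f(\CL)=\phi(ga)^{-1}\phi(g'a),
\]
so $f(\CL)$ is rational. Conversely, let $f(\CL)=A_1^{-1}A_2$ with $f$, $A_1$
and $A_2$ monic, and put $l=\operatorname{ord}A_1-1$. Defining $a$ by
$\phi(z^la)=A_1$ gives $\phi(z^lfa)=A_2$, so $(h,a)$ lies in such an
intersection. These intersections therefore project precisely onto the
Dickey--Krichever reductions, with $z^n$ replaced by an arbitrary monic
series $f\ne1$. The result of~\cite{CFMP} is the case $m=m'=0$, $g=z^l$,
$g'=z^{l+n}$.

\begin{thebibliography}{99}

\bibitem{BKP} M. Boiti, B. G. Konopelchenko, F. Pempinelli, \emph{B\"acklund
transformations via gauge transformations in $2+1$ dimensions}, Inverse
Problems {\bf 1} (1985), 33.

\bibitem{BTT} A. Buryak, R. J. Tessler, M. Troshkin, \emph{Open Hurwitz
numbers and the mKP hierarchy}, arXiv:2510.08038.

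\bibitem{CFMP} P. Casati, G. Falqui, F. Magri, M. Pedroni, \emph{Darboux
coverings and rational reductions of the KP hierarchy}, Lett. Math. Phys.
{\bf 41} (1997), 291.

\bibitem{CK} Ye. Yu. Chapovskyi, S. D. Koval, \emph{Point symmetries and Lie
reductions of Kadomtsev--Petviashvili equation}, arXiv:2611.15833.

\bibitem{Chen} H.-H. Chen, \emph{A B\"acklund transformation in two
dimensions}, J. Math. Phys. {\bf 16} (1975), 2382.

\bibitem{DKLW} D. David, N. Kamran, D. Levi, P. Winternitz, \emph{Symmetry
reduction for the Kadomtsev--Petviashvili equation using a loop algebra},
J. Math. Phys. {\bf 27} (1986), 1225.

\bibitem{Dic} L. A. Dickey, \emph{On the constrained KP hierarchy I, II},
Lett. Math. Phys. {\bf 34} (1995), 379; {\bf 35} (1995), 229.

\bibitem{Gab} P. Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta
Math. {\bf 6} (1972), 71.

\bibitem{HL} G. F. Helminck, J. W. van de Leur, \emph{Geometric
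B\"acklund--Darboux transformations for the KP hierarchy},
arXiv:solv-int/9806009.

\bibitem{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, \emph{$D$-Modules, Perverse
Sheaves, and Representation Theory}, Birkh\"auser, 2008.

\bibitem{Hu} Y. Hu, \emph{Geometry of B\"acklund transformations II:
Monge--Amp\`ere invariants}, arXiv:1904.02827.

\bibitem{Igo} S. Igonin, \emph{Coverings and fundamental algebras for partial
differential equations}, arXiv:nlin/0301042.

\bibitem{Joh} J. Johnson, \emph{K\"ahler differentials and differential
algebra}, Ann. of Math. {\bf 89} (1969), 92.

\bibitem{Kol68} E. R. Kolchin, \emph{Algebraic groups and algebraic
dependence}, Amer. J. Math. {\bf 90} (1968), 1151.

\bibitem{Kol73} E. R. Kolchin, \emph{Differential Algebra and Algebraic
Groups}, Academic Press, 1973.

\bibitem{KV} I. S. Krasil'shchik, A. M. Vinogradov, \emph{Nonlocal trends in
the geometry of differential equations}, Acta Appl. Math. {\bf 15} (1989),
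161.

\bibitem{Kri} I. M. Krichever, \emph{General rational reductions of the KP
hierarchy and their symmetries}, Funct. Anal. Appl. {\bf 29} (1995), 75.

\bibitem{MPZ} F. Magri, M. Pedroni, J. P. Zubelli, \emph{On the geometry of
Darboux transformations for the KP hierarchy and its connection with the
discrete KP hierarchy}, Comm. Math. Phys. {\bf 188} (1997), 305.

\bibitem{MM} M. Marcus, B. N. Moyls, \emph{Transformations on tensor product
spaces}, Pacific J. Math. {\bf 9} (1959), 1215.

\bibitem{Mat} V. B. Matveev, \emph{Darboux transformation and explicit
solutions of the Kadomtcev--Petviaschvily equation, depending on functional
parameters}, Lett. Math. Phys. {\bf 3} (1979), 213.

\bibitem{NP} J. Nagloo, A. Pillay, \emph{On the algebraic independence of
generic Painlev\'e transcendents}, Compositio Math. {\bf 150} (2014), 668.

\bibitem{TS} S. P. Tsarev, E. Shemyakova, \emph{Differential transformations
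of parabolic second-order operators in the plane}, arXiv:0811.1492.

\bibitem{ZK} V. E. Zakharov, B. G. Konopelchenko, \emph{On the theory of
recursion operator}, Comm. Math. Phys. {\bf 94} (1984), 483.

\end{thebibliography}
\end{document}
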